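# The critical value of the modified Riccati equation

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear plant controlled over a lossy link can be stabilized in mean square exactly when the loss probability is below the critical value $q_c$ of the modified algebraic Riccati equation. Formulas for $q_c$ were known only in special cases, chiefly for an input matrix that is invertible or has rank one. We prove that for every stabilizable pair $(A,B)$ with $A$ unstable,

$$q_c=\min_V\ \bigl|\det(A^\top|_V)\bigr|^{-2/\dim(B^\top V)},$$

where $V$ ranges over the nonzero unstable invariant subspaces of $A^\top$. We also determine the optimal growth rate from every initial state, the exact margin against an adversarial time-varying gain, and the exact stabilizability region for independent channels in continuous time.

## 1. The problem and previous results

Consider

$$x_{k+1}=Ax_k+\gamma_kBu_k,\qquad A\in\mathbb R^{n\times n},\quad B\in\mathbb R^{n\times m}.\tag{1}$$

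The gains $\gamma_k$ are i.i.d. real random variables with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. A *policy* chooses $u_k$ from information that includes the past and is independent of $\gamma_k$. It may be nonlinear, dynamic or randomized. Put

$$q=\frac{\sigma^2}{\mu^2+\sigma^2}\in(0,1].$$

For packet drops, $\gamma_k\in\{0,1\}$ and $q$ is the loss probability. The associated modified algebraic Riccati equation is

$$P=A^\top PA+Q-(1-q)A^\top PB(R+B^\top PB)^{-1}B^\top PA.\tag{2}$$

This equation is central to the theory of estimation and control over lossy networks of Sinopoli et al. [2] and Schenato et al. [3]. For a stabilizable unstable plant, it is solvable precisely when $q$ is below a critical value $q_c(A,B)$. The problem is to find that value.

Let $\rho(A)$ be the spectral radius and let $M(A)=\prod_i\max(1,|\lambda_i(A)|)$. To my knowledge, the best previous results are the following.

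- **Bounds.** One has $M(A)^{-2}\le q_c\le\rho(A)^{-2}$ [3]. The ratio of these bounds can be exponential in $n$.
- **Extreme cases.** The upper bound is attained for invertible $B$ [2, 4]. The lower bound is attained for $B$ of rank one (Elia [5]).
- **A necessary condition.** Determinant arguments give the condition $q^m|\det A|^2<1$; see Diwadkar, Vaidya and Elia [6, 7].
- **Implicit criteria.** The value $q_c$ can be approximated by a quasiconvex LMI program [2, 3]. Zheng and Qiu [8] characterize the existence of a stabilizing solution using cone-invariant operators.

Xu, Mo and Xie [9] summarize the situation: an explicit expression for the critical value "is only available for some specific situations."

Two neighbouring problems have different answers. One lets the designer distribute capacity among separate input channels [10]. The other concerns the threshold of the time-varying Kalman filter [11, 12], for which (2) gives only a bound.

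## 2. New results

Let $\mathcal L$ be the set of $A^\top$-invariant subspaces of $\mathbb R^n$. For $V\in\mathcal L$, define

$$d(V)=\dim V,\qquad b(V)=\dim B^\top V,\qquad D(V)=|\det(A^\top|_V)|,$$

$$w(V)=D(V)^2q^{\,b(V)},\qquad w(0)=1.$$

These functions take finitely many values, even if $\mathcal L$ is infinite. Put

$$r=\max_{0\ne V\in\mathcal L}w(V)^{1/d(V)}.$$

Let $\mathcal L_u$ consist of the nonzero $V\in\mathcal L$ on which every eigenvalue of $A^\top$ has modulus at least $1$. Let $J_k(x)$ be the minimum of $\mathbb E|x_k|^2$ over all policies, given $x_0=x$.

**Theorem 1 (optimal rate).** For every $(A,B)$ and every $k\ge1$, we have $\max_{|x|=1}J_k(x)\ge r^k$. For every $\theta>r$, some static linear feedback achieves $\mathbb E|x_k|^2\le c\,\theta^k|x_0|^2$ for a constant $c$.

**Theorem 2 (critical value).** Let $0<q<1$, $R\succ0$ and $Q\succeq0$, with $(A,Q^{1/2})$ detectable. The following are equivalent.

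1. $w(V)<1$ for every nonzero $V\in\mathcal L$.
2. Some $P\succ0$ satisfies $P\succ A^\top PA-(1-q)A^\top PB(B^\top PB)^+B^\top PA$, where $^+$ denotes the pseudoinverse.
3. A static linear feedback makes (1) exponentially mean-square stable.
4. From every initial state, some policy achieves $\mathbb E|x_k|^2\to0$.
5. Equation (2) has a solution $P\succeq0$.

If $(A,B)$ is stabilizable and $\rho(A)\ge1$, these conditions hold exactly when $q<q_c$, where

$$\boxed{\,q_c=\min_{V\in\mathcal L_u}D(V)^{-2/b(V)}\,}\tag{3}$$

Repeated eigenvalues, Jordan blocks and eigenvalues on the unit circle are all allowed. The two classical cases are $b(V)=1$ and $b(V)=d(V)$. Applied to $(A^\top,C^\top)$, formula (3) also evaluates the Riccati bound $1-q_c$ on the critical arrival probability in [2].

**Corollary 3.** Let $(A,B)$ be stabilizable with $\rho(A)\ge1$. Suppose the eigenvalues $\lambda_1,\dots,\lambda_\ell$ of modulus at least $1$ are simple, with $A^\top v_i=\lambda_iv_i$ and $v_i\neq0$. For $S\subseteq\{1,\dots,\ell\}$, put $\operatorname{rk}S=\dim_{\mathbb C}\operatorname{span}\{B^\top v_i:i\in S\}$. Then

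$$q_c^{-1}=\max_{S\ne\emptyset}\ \prod_{i\in S}|\lambda_i|^{2/\operatorname{rk}S}.\tag{4}$$

For fixed such $A$ and all $B$ outside a proper algebraic subset of $\mathbb R^{n\times m}$,

$$q_c=\min\{\rho(A)^{-2},\ M(A)^{-2/m}\}.\tag{5}$$

**Example.** Let $A=\operatorname{diag}(2,3,4,5)$, and let $B$ have rows $(0,1)$, $(1,1)$, $(1,\varepsilon)$, $(1,0)$. The bounds of [3] give $1/14400\le q_c\le1/25$. Formula (4) gives $q_c=1/120$ for $\varepsilon\notin\{0,1\}$, and $q_c=1/400$ for $\varepsilon=0$. In the latter case the obstruction is $S=\{3,4\}$, so neither single eigenvalues nor the whole state space determine the threshold.

Sections 5–7 contain three further exact results.

### Related arguments

Jovanov and Pajic [1, Lemma 3 and Theorem 5] show that intermittent authentication keeps a stealthy attacker's estimation error bounded. They suppose that the error diverges and discard its bounded part. What remains lies in an unstable invariant subspace. They then restrict the intermittent trusted measurements to that subspace and obtain a contradiction from a rank condition.

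Our limiting step is an analogue of their Lemma 3 for cost matrices. We normalize a diverging family of such matrices and show that the range of a limit is invariant. On that subspace, a determinant identity measures exactly what intermittent control can remove.

The limiting step is a standard device of nonlinear Perron–Frobenius theory [13]. We prove the version needed here, since our map can be discontinuous at singular matrices. Conditions indexed by subspaces also occur in the data-rate bounds of [14] and in the Brascamp–Lieb finiteness criterion [15].

## 3. Proof of Theorem 1

Write $\mathbb S_+$ for the positive semidefinite cone and $|x|_P^2=x^\top Px$.

### 3.1 Extracting a diverging direction

Say that $\Phi:\mathbb S_+\to\mathbb S_+$ has *minimum type* if, for each $x$, the function $P\mapsto x^\top\Phi(P)x$ is an infimum of linear functionals that are nonnegative on $\mathbb S_+$.

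Such a map is monotone and positively homogeneous. Each function $x^\top\Phi(\cdot)x$ is upper semicontinuous and concave. In particular, $\Phi$ is continuous at positive definite matrices. Define

$$\theta_*(\Phi)=\inf\{\theta>0:\ \Phi(P)\preceq\theta P\text{ for some }P\succ0\}.$$

**Lemma 4.** If $\Phi$ has minimum type, there is a nonzero $P\succeq0$ with $\Phi(P)\succeq\theta_*(\Phi)P$.

*Proof.* The claim is trivial if $\theta_*=0$, so assume $\theta_*>0$.

Fix $\theta>\theta_*$. Choose $\theta'<\theta$ and $\bar P\succ0$ with $\Phi(\bar P)\preceq\theta'\bar P$. Scale $\bar P$ so that $(1-\theta'/\theta)\bar P\succeq I$. The iteration $P\mapsto I+\Phi(P)/\theta$, started at $I$, is increasing and bounded above by $\bar P$. Its limit $P_\theta\succeq I$ satisfies

$$\Phi(P_\theta)=\theta(P_\theta-I).\tag{6}$$

Suppose $\operatorname{tr}P_\theta\le c$ along a sequence $\theta\downarrow\theta_*$, where $c>1$. Then $I\succeq P_\theta/c$, so (6) gives $\Phi(P_\theta)\preceq\theta(1-1/c)P_\theta$. It follows that $\theta_*\le\theta_*(1-1/c)$, which is impossible.

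Thus $\operatorname{tr}P_\theta\to\infty$. Along a subsequence, $P_\theta/\operatorname{tr}P_\theta$ converges to some $P\succeq0$ of trace one. Divide (6) by $\operatorname{tr}P_\theta$. Upper semicontinuity gives $x^\top\Phi(P)x\ge\theta_*x^\top Px$ for every $x$. ∎

### 3.2 The Riccati map

For $P\succeq0$, define

$$F(P)=A^\top PA-(1-q)A^\top PB(B^\top PB)^+B^\top PA.$$

We have

$$\mathbb E|Ax+\gamma Bu|_P^2=|Ax|_P^2+2\mu\,u^\top B^\top PAx+(\mu^2+\sigma^2)|Bu|_P^2.$$

Since $B^\top PAx\in\operatorname{im}(B^\top PB)$, completing the square gives

$$x^\top F(P)x=\min_u\mathbb E|Ax+\gamma Bu|_P^2.\tag{7}$$

The minimum is attained at $u=K_Px$, where

$$K_P=-\frac{\mu}{\mu^2+\sigma^2}(B^\top PB)^+B^\top PA.$$

Hence $F$ has minimum type. Conditioning one step at a time in (7) gives

$$J_k(x)=x^\top F^k(I)x.\tag{8}$$

For $P\succ0$, the matrix $\Pi=P^{1/2}B(B^\top PB)^+B^\top P^{1/2}$ is an orthogonal projector whose rank is $\operatorname{rank}B$, and

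$$F(P)=A^\top P^{1/2}(I-\Pi+q\Pi)P^{1/2}A.\tag{9}$$

For a nonzero $V\in\mathcal L$, let the columns of $T$ be an orthonormal basis of $V$. Put $A_V=T^\top AT$ and $B_V=T^\top B$. Let $F_V$ be the map $F$ for the pair $(A_V,B_V)$.

**Lemma 5.** For $X\succeq0$, we have $F(TXT^\top)=TF_V(X)T^\top$. For $X\succ0$, we have $\det F_V(X)=w(V)\det X$.

*Proof.* Invariance of $V$ gives $T^\top A=A_VT^\top$. Therefore

$$T^\top(Ax+\gamma Bu)=A_VT^\top x+\gamma B_Vu,$$

and the first identity follows from (7). For the second, take determinants in (9) for $(A_V,B_V)$, using $|\det A_V|=D(V)$ and $\operatorname{rank}B_V=b(V)$. ∎

### 3.3 The lower bound

Let $V\neq0$ have $w(V)>0$. Since $I\succeq TT^\top$, monotonicity, Lemma 5 and induction give

$$F^k(I)\succeq TF_V^k(I)T^\top,\qquad \det F_V^k(I)=w(V)^k.\tag{10}$$

The largest eigenvalue of $F_V^k(I)$ is therefore at least $w(V)^{k/d(V)}$. Maximizing over $V$ and using (8) proves the lower bound. If $r=0$, that bound is trivial.

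### 3.4 The upper bound

We claim that

$$\theta_*(F)\le r.\tag{11}$$

We may assume $\theta_*>0$. Lemma 4 provides a nonzero $P\succeq0$ with

$$\theta_*P\preceq F(P)\preceq A^\top PA.$$

Put $V=\operatorname{im}P$. These inequalities imply

$$V\subseteq\operatorname{im}(A^\top PA)\subseteq A^\top V.$$

Since $\dim A^\top V\le\dim V$, we get $A^\top V=V$. Thus $V\in\mathcal L$.

Write $P=TXT^\top$ with $X\succ0$. Lemma 5 gives $F_V(X)\succeq\theta_*X$. Taking determinants gives $w(V)\ge\theta_*^{d(V)}$, which proves (11).

Now let $\theta>r$. By (11), some $P\succ0$ satisfies $F(P)\preceq\theta P$. Under the feedback $u=K_Px$, identity (7) gives $\mathbb E|x_{k+1}|_P^2\le\theta\,\mathbb E|x_k|_P^2$. This proves Theorem 1. ∎

## 4. Proofs of Theorem 2 and Corollary 3

**Conditions 1–4.** Condition 1 says that $r<1$, which implies condition 2 by (11). Condition 2 gives $F(P)\preceq\theta P$ for some $\theta<1$, so $K_P$ is exponentially stabilizing. Condition 3 plainly implies condition 4. Finally, condition 4 and (8) give $F^k(I)\to0$, so $r<1$ by Theorem 1.

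**Condition 2 implies condition 5.** This implication and its converse use standard Riccati arguments (compare [2, 8]). Put

$$L_K(P)=qA^\top PA+(1-q)(A+BK)^\top P(A+BK),$$

and let $g(P)$ be the right side of (2). Completing squares gives

$$F(P)=\min_KL_K(P),\qquad g(P)=\min_K\{Q+(1-q)K^\top RK+L_K(P)\}.$$

Both minima are attained in the semidefinite order. The map $g$ is monotone, and it is continuous on $\mathbb S_+$ because $R\succ0$.

Under condition 2, there are $\bar P\succ0$ and $K$ with $L_K(\bar P)\prec\bar P$. Hence $g(c\bar P)\preceq c\bar P$ for large $c$. The sequence $g^k(0)$ is increasing and bounded by $c\bar P$. Its limit solves (2).

**Condition 5 implies condition 2.** For some $K$,

$$P=Q+(1-q)K^\top RK+L_K(P).$$

Let $\eta$ be the spectral radius of $L_K$. A linear map preserving $\mathbb S_+$ has an eigenvector in $\mathbb S_+$ for its spectral radius (the finite-dimensional Krein–Rutman theorem). So the adjoint satisfies $L_K^*(X)=\eta X$ for some nonzero $X\succeq0$. Pairing the displayed equation with $X$ gives

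$$(1-\eta)\operatorname{tr}(PX)=\operatorname{tr}(QX)+(1-q)\operatorname{tr}(K^\top RKX).$$

Suppose $\eta\ge1$. Then $QX=0$ and $KX=0$, and consequently $AXA^\top=\eta X$. Thus $\operatorname{im}X$ is a nonzero $A$-invariant subspace of $\ker Q$ on which $|\det A|\ge1$. This contradicts detectability.

Therefore $\eta<1$. The matrix $\bar P=\sum_{j\ge0}L_K^j(I)\succ0$ satisfies $F(\bar P)\preceq L_K(\bar P)=\bar P-I$, which is condition 2.

**Formula (3).** Split a nonzero $V\in\mathcal L$ as $V_u\oplus V_s$, according to whether the eigenvalues have modulus at least $1$ or less than $1$. If $V_u=0$, then $w(V)<1$. Otherwise $D(V)\le D(V_u)$ and $b(V)\ge b(V_u)$, so $w(V)\le w(V_u)$.

It therefore suffices to test condition 1 on $\mathcal L_u$. There, stabilizability gives $b(V)\ge1$ by the Hautus test. So $w(V)<1$ is equivalent to $q<D(V)^{-2/b(V)}$. ∎

**Proof of Corollary 3.** The members of $\mathcal L_u$ correspond to the nonempty sets $S$ closed under complex conjugation. So (3) is (4) with the maximum restricted to those sets.

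To remove the restriction, put

$$h(S)=2\sum_{i\in S}\log|\lambda_i|+\operatorname{rk}S\,\log q_c.$$

Rank is submodular and $q_c\le1$, so $h$ is supermodular. It is invariant under conjugation and nonpositive on conjugation-closed sets. Hence

$$2h(S)=h(S)+h(\bar S)\le h(S\cup\bar S)+h(S\cap\bar S)\le0.$$

This proves (4).

The $v_i$ are linearly independent. For each $S$, a maximal minor of $[B^\top v_i]_{i\in S}$ is therefore a nonzero polynomial in the entries of $B$. Outside the real zero sets of these finitely many polynomials, $\operatorname{rk}S=\min(|S|,m)$ for all $S$.

In (4), sets with $|S|\le m$ then contribute at most $\rho(A)^2$, and a singleton attains this value. Sets with $|S|\ge m$ contribute at most $M(A)^{2/m}$, and the full set attains this value if $\ell\ge m$. If $\ell<m$, then $M(A)^{2/m}\le\rho(A)^2$. This proves (5). ∎

## 5. The optimal rate from every initial state

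The following construction is modelled on the Harder–Narasimhan filtration [16]. Put $V_0=0$. While $V_{j-1}\ne\mathbb R^n$, define

$$r_j=\max_{V\in\mathcal L,\ V\supsetneq V_{j-1}}\left(\frac{w(V)}{w(V_{j-1})}\right)^{1/(d(V)-d(V_{j-1}))},$$

and let $V_j$ be a maximizer of largest dimension. If $r_j=0$, then $V_j=\mathbb R^n$, so no division by zero occurs.

We have $r=r_1>r_2>\cdots$. Indeed, $r_{j+1}\ge r_j$ would make $V_{j+1}$ a larger maximizer at step $j$.

**Theorem 6.** If $x\in V_{j-1}^\perp\setminus V_j^\perp$, then $\lim_{k\to\infty}J_k(x)^{1/k}=r_j$. Every rate greater than $r_j$ is achieved on $V_{j-1}^\perp$ by a static linear feedback.

In particular, the states that can be driven to zero exponentially in mean square form the subspace $V_p^\perp$, where $p$ is the number of indices with $r_j\ge1$.

*Proof. Upper bound.* The subspace $W=V_{j-1}^\perp$ is $A$-invariant. Restrict the inputs to

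$$U=\{u:Bu\in W\}=(B^\top V_{j-1})^\perp.$$

This gives a system of the form (1) on $W$. The duals of $W$ and $U$ are $\mathbb R^n/V_{j-1}$ and $\mathbb R^m/B^\top V_{j-1}$. The transposed system maps are those induced by $A^\top$ and $B^\top$.

The invariant subspaces for this system are thus $V/V_{j-1}$, with $V_{j-1}\subseteq V\in\mathcal L$. Such a subspace has absolute determinant $D(V)/D(V_{j-1})$ and input rank $b(V)-b(V_{j-1})$. Its weight is therefore $w(V)/w(V_{j-1})$.

Theorem 1, applied to this system, gives the claimed feedback. In particular, for each $\varepsilon>0$ there is a constant $c$ such that, for all $j$ and $k$,

$$J_k(x)\le c\,(r_j+\varepsilon)^k|x|^2\qquad(x\in V_{j-1}^\perp).\tag{12}$$

*Lower bound.* We may assume $r_j>0$. Put $E_i=V_i\cap V_{i-1}^\perp$ and $n_i=\dim E_i$. The orthogonal projection of $x$ onto $V_j$ is a nonzero vector in $E_j$. Choose the orthonormal basis $T$ of $V_j$ from bases of $E_1,\dots,E_j$, with the last vector parallel to this projection.

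Put $d=\dim V_j$ and $X_k=F_{V_j}^k(I)$. By (10),

$$J_k(x)\ge|T^\top x|^2(X_k)_{dd},\qquad \det X_k=\prod_{i\le j}r_i^{kn_i}.$$

By (10) and (12), a diagonal entry of $X_k$ belonging to $E_i$ is at most $c(r_i+\varepsilon)^k$. Hadamard's inequality $\det X_k\le\prod_l(X_k)_{ll}$ now gives

$$(X_k)_{dd}\ge c^{1-d}(r_j+\varepsilon)^k\prod_{i\le j}\left(\frac{r_i}{r_i+\varepsilon}\right)^{kn_i}.$$

Take $k$th roots, let $k\to\infty$, and then let $\varepsilon\to0$. ∎

## 6. The exact margin against an adversarial gain

Now let $(\gamma_k)$ in (1) be an arbitrary sequence in $[1-\delta,1+\delta]$, where $0<\delta<1$. The controller learns $\gamma_k$ only after choosing $u_k$. Call a deterministic causal controller *robustly stabilizing* if, for each $x_0$, we have $x_k\to0$ uniformly over gain sequences.

The scalar case is governed by the zero-error control capacity of Ranade and Sahai [17]. For one input, quadratic stabilization is possible exactly when $\delta M(A)<1$, assuming stabilizability [18].

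**Theorem 7.** A robustly stabilizing controller, possibly nonlinear and dynamic, exists if and only if

$$\delta^{\,b(V)}D(V)<1\qquad\text{for all nonzero }V\in\mathcal L.$$

A static linear controller then suffices. For a stabilizable unstable plant, the exact margin is $\sqrt{q_c}$.

*Proof.* The stated condition is condition 1 of Theorem 2 with $q=\delta^2$.

Suppose it holds. Choose $P\succ0$ and $\theta<1$ with $F(P)\preceq\theta P$, and put $K=-(B^\top PB)^+B^\top PA$. Then $P^{1/2}(A+\gamma BK)=(I-\gamma\Pi)P^{1/2}A$. For $|\gamma-1|\le\delta$, identity (9) gives

$$(A+\gamma BK)^\top P(A+\gamma BK)=A^\top P^{1/2}\bigl(I-\Pi+(1-\gamma)^2\Pi\bigr)P^{1/2}A\preceq F(P)\preceq\theta P.$$

So $K$ is robustly stabilizing.

Conversely, run a robustly stabilizing controller against i.i.d. gains with

$$\Pr(\gamma=1-\delta)=\frac{1+\delta}2,\qquad \Pr(\gamma=1+\delta)=\frac{1-\delta}2.$$

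Here $\mathbb E\gamma=\mathbb E\gamma^2=1-\delta^2$, so $q=\delta^2$. Uniform convergence gives $\mathbb E|x_k|^2\to0$. Condition 1 of Theorem 2 follows. ∎

## 7. Independent channels in continuous time

Consider

$$dx=Ax\,dt+\sum_{i=1}^NB_iu_i\,(dt+\sigma_i\,dW_i).\tag{13}$$

The $W_i$ are independent standard scalar Brownian motions, $\sigma_i>0$, and each $B_i$ may have any number of columns. Controls are progressively measurable, with $\mathbb E\int_0^h|u|^2dt<\infty$ for every $h$.

Willems and Willems [19] characterize stabilizability through a Riccati equation. For $N=1$, Cheng and Chen [20] ask for the largest tolerable noise intensity as a function of the sampling period. The next theorem gives it for continuous measurements, with any number of channels.

Put $s_i=\sigma_i^{-2}$ and

$$\omega(V)=2\operatorname{tr}(A^\top|_V)-\sum_is_i\dim B_i^\top V,\qquad \alpha=\max_{0\ne V\in\mathcal L}\frac{\omega(V)}{d(V)}.$$

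**Theorem 8.** For every $a>\alpha$, a static linear feedback achieves $\mathbb E|x_t|^2\le ce^{at}|x_0|^2$. For $a<\alpha$, no controls achieve such a bound from all initial states. Every initial state can be driven to zero in mean square if and only if

$$\sum_{i=1}^N\frac{\dim B_i^\top V}{\sigma_i^2}>2\operatorname{tr}(A^\top|_V)\qquad\text{for all nonzero }V\in\mathcal L.$$

The stabilizability region is thus defined by finitely many linear inequalities in $(s_1,\dots,s_N)$.

*Proof.* Put $s=\sum_is_i$ and, for $P\succeq0$,

$$S_i(P)=P-PB_i(B_i^\top PB_i)^+B_i^\top P,$$

$$G(P)=A^\top P+PA-\sum_is_i\bigl(P-S_i(P)\bigr).$$

Completing squares gives $x^\top S_i(P)x=\min_v|x+B_iv|_P^2$ and

$$x^\top G(P)x=\min_u\Bigl\{2x^\top P\Bigl(Ax+\sum_iB_iu_i\Bigr)+\sum_i\sigma_i^2|B_iu_i|_P^2\Bigr\}.\tag{14}$$

The expression in braces is the Itô drift of $|x|_P^2$. It has a minimizer that is linear in $x$.

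Let $G_V$ be the corresponding map for $A_V$ and the matrices $T^\top B_i$. As in Lemma 5, $G(TXT^\top)=TG_V(X)T^\top$. Since the trace of a projector is its rank,

$$\operatorname{tr}\bigl(X^{-1}G_V(X)\bigr)=\omega(V)\qquad(X\succ0).\tag{15}$$

*Lower bound.* Choose $V$ attaining $\alpha$, and put $d=d(V)$. Solve $\dot X=G_V(X)$ with $X(0)=I$. On positive definite matrices, $G_V$ is smooth and satisfies $\|G_V(X)\|\le(2\|A\|+s)\|X\|$. By (15), $\det X(t)=e^{\alpha d\,t}$. On bounded time intervals the solution therefore stays in a compact set of positive definite matrices. So it exists for all $t\ge0$.

Fix a horizon $h$ and any control, and put $y=T^\top x$. By (14), the process $y_t^\top X(h-t)y_t$ has nonnegative drift. Its stochastic integral has mean zero, because the control is square-integrable. Hence

$$\mathbb E|x_h|^2\ge\mathbb E|y_h|^2\ge y_0^\top X(h)y_0.$$

Sum this over the $d$ initial states given by the columns of $T$, each with its own control. The sum is at least $\operatorname{tr}X(h)\ge d\,e^{\alpha h}$, by the arithmetic–geometric mean inequality. This excludes rates below $\alpha$. It also excludes convergence to zero from all initial states when $\alpha\ge0$.

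*Upper bound.* Fix $a>\alpha$. Take the real invariant subspace, of dimension one or two, generated by an eigenvector whose eigenvalue has largest real part. It shows that $\alpha\ge2\max\operatorname{Re}\lambda(A)-s$. Therefore

$$H(Y)=\int_0^\infty e^{-(a+s)t}e^{A^\top t}Ye^{At}\,dt$$

converges. The map $H$ is linear and preserves both positive semidefiniteness and positive definiteness. The matrix $P=H(Y)$ satisfies $(a+s)P-A^\top P-PA=Y$.

The map $\Phi(Y)=\sum_is_iS_i(H(Y))$ has minimum type, and

$$\Phi(Y)-Y=G(P)-aP\qquad\text{for }P=H(Y).\tag{16}$$

Suppose $\theta_*(\Phi)\ge1$. Lemma 4 and (16) give a nonzero $P\succeq0$ with $Z=G(P)-aP\succeq0$. For $x\in\ker P$, the definition of $G$ gives $Zx=PAx$, so $x^\top Zx=0$. Since $Z\succeq0$, this forces $PAx=0$.

Thus $\ker P$ is $A$-invariant, and $V=\operatorname{im}P$ belongs to $\mathcal L$. Writing $P=TXT^\top$ with $X\succ0$, we obtain $G_V(X)\succeq aX$. Now (15) gives $\omega(V)\ge a\,d(V)$, contradicting $a>\alpha$.

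Hence $\theta_*(\Phi)<1$. By (16), some $P\succ0$ satisfies $G(P)\prec aP$. The minimizing linear feedback in (14) gives $\frac{d}{dt}\mathbb E|x_t|_P^2\le a\,\mathbb E|x_t|_P^2$. If $\alpha<0$, we may take $a<0$, which proves the stabilizability criterion. ∎

## 8. Scope

In discrete time, the stochastic results concern one memoryless gain shared by all inputs, which is the setting of (2). They do not give formulas for Markovian losses or for several independent discrete-time channels. Theorem 8 does not cover the positive sampling periods considered in [20].
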